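# A Chiral Sister Higgs and a Large Higgs Quartic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sister Higgs $\Sigma_d$ shares in electroweak symmetry breaking but has no Yukawa couplings to quarks or leptons. Alves, Fox and Weiner found that if it carries a new gauge charge, the NMSSM-like coupling $\lambda_u\Phi H_u\Sigma_d$ can reach $\lambda_u\simeq1.25$ and stay perturbative up to the GUT scale. We raise this to $\lambda_u=2.2$, which triples the quartic. At one loop, we show that the top Yukawa coupling caps $\lambda_u$ near the earlier value whenever $\lambda_u$ does not fall in the UV. We also show that doublets at a gauge fixed point evade this cap most efficiently. These results lead to a chiral $SU(2)$ sister sector with five flavors and complete $SU(5)$ multiplets. Using analytic bounds on the two-loop flow, we prove that it has trajectories with $\lambda_u(1\ \mathrm{TeV})=2.2$ and no Landau pole below the GUT scale. A 125 GeV Higgs then arises at tree level up to $\tan\beta=8.6$, rather than 4.4, and the shift in the $\rho$ parameter is thirteen times smaller.

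## I. Introduction

The MSSM can accommodate the measured Higgs mass only through large radiative corrections. A coupling $\lambda SH_uH_d$ supplies the missing quartic at tree level, but it grows with energy, and perturbative unification limits it to $\lambda\lesssim0.7$. The value $\lambda\simeq2$ adopted in $\lambda$SUSY [1, 2] is normally taken to imply strong dynamics at tens of TeV.

Several ways around the limit are known. Extra matter gives $\lambda\simeq0.8$ [3], and a new $U(1)$ gives about 1 or somewhat more [4]. Batra, Delgado, Kaplan and Tait charged the Higgs fields and the third generation under an asymptotically free $SU(2)$. With one-loop running they obtained $\lambda\simeq1.5$ and Higgs masses up to about 260 GeV [5]. This is the strongest weakly coupled result we know of.

Other constructions use strong dynamics. The Higgs fields or the singlet may be composite [6]. Nakayama, Yokozaki and Yonekura instead mixed elementary Higgs fields with a strongly coupled conformal sector. They exhibited $\lambda\simeq1.2$ at the weak scale, and larger values in their model rest on an estimate that they describe as rough [7].

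Alves, Fox and Weiner (AFW) [8] left all MSSM fields neutral. They replaced $S$ and $H_d$ by fields $\Phi$ and $\Sigma_d$ charged under a sister group $G_s=SU(2)_s$ with vanishing one-loop beta function. A two-loop scan, with GUT-scale couplings in the range $[0,4]$, gave $\lambda_u\simeq1.25$. Galloway, Luty, Tsai and Zhao later observed that precision electroweak data favor a large sister breaking scale, at which $\lambda_u\langle\Phi\rangle$ makes the model finely tuned [9].

We keep the scales, the loop order and the perturbativity criterion of AFW, and obtain three results.

First, we identify what limits $\lambda_u$. A coupling that sits at a fixed point drives the top Yukawa coupling to a Landau pole unless $\lambda_u<1.47$. This holds for any non-Abelian sister group, given the SM-charged matter of AFW.

Second, we construct a model in which $g_s$ stays near a Banks–Zaks fixed point [10] while $\lambda_u$ falls as a power in the UV. It reaches $\lambda_u=2.2$. Gauge support for a new Yukawa coupling appears in [5, 8, 11], and a Higgs coupling that is relevant at a conformal fixed point appears in [7, 12]. What is new here is the five-flavor chiral model, the general bounds that select it, and the two-loop result.

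Finally, the model has enough doublets to break $SU(2)_s$ without a vev for $\Phi$. This removes the tree-level mass term behind the tuning found in [9].

### A. A Chiral Sister Higgs

We make one $\bar{\mathbf 5}$ of $SU(5)$ a doublet of $SU(2)_s$ and leave its two $\mathbf 5$ partners neutral. A similar pattern occurs for the $SU(2)_I$ subgroup of $E_6$ [13]. The new fields are listed in Table I.

| Field | $SU(5)$ | $SU(2)_s$ |
|---|---|---|
| $(D_g^c,\Sigma_d)$ | $\bar{\mathbf 5}$ | $\mathbf 2$ |
| $(D_a,H_a)$, $a=1,2$ | $\mathbf 5$ | $\mathbf 1$ |
| $\Phi,\ \bar\Phi,\ X_1,\ X_2,\ X_3$ | $\mathbf 1$ | $\mathbf 2$ |
| $S_1,\ S_2,\ S_3$ | $\mathbf 1$ | $\mathbf 1$ |
| $\mathbf 5_0,\ \bar{\mathbf 5}_0$ | $\mathbf 5,\ \bar{\mathbf 5}$ | $\mathbf 1$ |

*Table I. Fields added to the MSSM. All MSSM fields are $SU(2)_s$ singlets.*

There are ten $SU(2)_s$ doublets, so there is no global anomaly. The $SU(2)_s^2U(1)_Y$ anomaly cancels within the $\bar{\mathbf 5}$. The SM-charged fields form $n=3$ pairs $\mathbf 5+\bar{\mathbf 5}$, one more than in AFW, so one-loop unification works as in the MSSM. The superpotential is

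$$
\begin{aligned}
W={}&W_{\rm MSSM}+\lambda_u\Phi H_u\Sigma_d+\mu_\phi\Phi\bar\Phi+\mu_5\mathbf 5_0\bar{\mathbf 5}_0+\sum_aX_a\left(h_L\Sigma_dH_a+h_DD_g^cD_a\right)\\
&+k_1S_1X_2X_3+k_2S_2X_3X_1+k_3S_3(X_1X_2-f^2),
\end{aligned}\tag{1}
$$

with $k_1=k_2$. The vevs of $X_{1,2}$ break $SU(2)_s$ and give masses to the chiral fields. The Yukawa terms respect a separate phase symmetry for each of $\Phi,\bar\Phi,X_i$, so the anomalous dimension matrix is diagonal.

## II. Gauged Sisters and the Top Yukawa Coupling

Following AFW, we place all thresholds at $M=1$ TeV and take $M_{GUT}=2\times10^{16}$ GeV. We neglect the bottom and tau Yukawa couplings. Define

$$
\tau=\frac{\ln(\mu/M)}{8\pi^2},\quad \kappa=\frac1{16\pi^2},\quad x=\lambda_u^2,\quad y=y_t^2,\quad s=g_s^2,\quad a_i=g_i^2,
$$

with $g_1$ in GUT normalization. A dot denotes $d/d\tau$, and the GUT scale is at $\tau_G=0.388$. With $v=174$ GeV and $m_t(M)=150.7$ GeV, the inputs are

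$$
(a_1,a_2,a_3)_{\tau=0}=(0.22,\ 0.41,\ 1.12),\qquad y(0)=\frac{0.7501}{\sin^2\beta}.\tag{2}
$$

We will also need the combinations

$$
e=\tfrac32a_2+\tfrac3{10}a_1,\qquad d=\tfrac83a_3+\tfrac2{15}a_1,\qquad K=\tfrac{16}3a_3+3a_2+\tfrac{13}{15}a_1 .
$$

For now let $G_s$ be arbitrary, with $\Phi$ in a representation of dimension $N\ge2$ and Casimir $C$. At one loop

$$
\frac{\dot x}{x}=(N+3)x+3y-A-2e+\dots,\qquad \frac{\dot y}{y}=6y+Nx-K+\dots,\tag{3}
$$

where $A=4Cs$. The omitted terms come from other Yukawa couplings. We assume a diagonal anomalous dimension matrix, so they are non-negative.

The sister force supports $\lambda_u$ but not $y_t$, while $\lambda_u$ feeds into $y_t$. This gives a ceiling, which is a version of the top quasi-fixed point [14]. *If $\lambda_u(\mu)\ge\lambda_u(M)$ at all scales and $y_t$ has no pole below $M_{GUT}$, then at one loop*

$$
N\lambda_u^2(M)<4.3\quad(n=2),\qquad N\lambda_u^2(M)<5.23\quad(n=3).\tag{4}
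$$

To see this, integrate the equation for $1/y$, which is linear:

$$
\frac1{y(0)}>6\int_0^{\tau_G}d\tau\,\exp\left[-\int_0^\tau(K-Nx)\,d\tau'\right]\ge6\,\frac{1-\exp(-\Delta\tau_G)}{\Delta}.\tag{5}
$$

Here $\Delta=\bar K-Nx(0)$, and $\bar K$ is any upper bound on the averages of $K$ over the intervals $[0,\tau]$. The last expression decreases with $\Delta$ and equals 1.35 at $\Delta=3.1$. Since $1/y(0)<1.34$, we must have $\Delta>3.1$.

The one-loop gauge coefficients are $(33/5+n,\,1+n,\,n-3)$. For $n=2$, $K$ is convex with end values 7.39 and 7.23, so we may take $\bar K=7.4$. For $n=3$, $K$ increases and its average over the full range is below 8.33. This establishes (4).

Thus $\lambda_u<1.47$ for the matter content of AFW, and $\lambda_u<1.62$ for ours. Larger representations only lower the ceiling. To pass it, $\lambda_u$ must fall in the UV.

We can also say which sister sector does this best. *Fix the SM-charged matter and require $A(\tau)\le A_0$. Then at one loop, any pair $(\lambda_u,\tan\beta)$ that is perturbative for some sister sector is also perturbative for $N=2$, constant $A=A_0$ and no other Yukawa couplings.*

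Indeed, this reference choice minimizes both right-hand sides of (3). In addition, $\dot x$ increases with $y$ and $\dot y$ increases with $x$. For a system with this property, solutions with common initial data are ordered in the same way as their right-hand sides [15]. The reference solution therefore lies below every other one in both $x$ and $y$.

We are led to doublets with a large and nearly constant $g_s$. The twelve doublets of AFW give a constant coupling only at one loop. At two loops, by Eq. (10) below,

$$
\frac{d(1/s)}{d\tau}=-\kappa\,(18s+16a_3+6a_2+2a_1-4x).
$$

Along any trajectory with $x\le s$, this implies $s(0)^{-2}\ge28\kappa\tau_G$. Hence $g_s(M)<1.96$, however large $g_s$ is in the UV.

A true fixed point requires fewer doublets. With $n_2$ doublets, the exact beta function [16] fixes their anomalous dimension at $\gamma=1/2-6/n_2$. The most weakly coupled case is $n_2=10$, with $\gamma=-1/10$. A vector-like sister $\mathbf 5+\bar{\mathbf 5}$ would use all ten doublets and leave none for $\Phi$. This is why Table I is chiral.

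## III. Five Flavors and the Higgs Mass

Our main result is the following. *Suppose that at the scale $M$*

$$
\lambda_u^2\le5,\qquad h_D\le1,\qquad h_L,k_i\le\tfrac12,\qquad y_t^2\le1.32\left(1-\frac{\lambda_u^2}{6.8}\right)^{0.435}.\tag{6}
$$

*Then for some value of $g_s(M)$ the two-loop equations of the model (1) have a solution on the whole range $M\le\mu\le M_{GUT}$, along which*

$$
3.5<g_s<4,\qquad g_{1,2,3}<1.33,\qquad y_t<1.29,\tag{7}
$$

*and every new Yukawa coupling decreases with energy.*

In the limit described in Section IV, the tree-level Higgs mass is

$$
m_h^2=m_Z^2\cos^22\beta+\lambda_u^2v^2\sin^22\beta .\tag{8}
$$

Table II shows what (6) allows. Condition (6) is sufficient, and the full allowed region may be larger.

| $\lambda_u(M)$ | $\tan\beta$ allowed by (6) | $m_h$ at the lowest listed $\tan\beta$ | $\tan\beta$ for $m_h=125$ GeV |
|---|---|---|---|
| 1.85 | $\ge1.85$ | 274 GeV | 7.1 |
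| 2.0 | $\ge2.3$ | 262 GeV | 7.7 |
| 2.2 | $\ge6.5$ | 144 GeV | 8.6 |

*Table II. Points that are perturbative up to $M_{GUT}$ at two loops. For comparison, $\lambda_u=1.25$ gives 125 GeV at $\tan\beta=4.4$.*

### A. The Two-Loop Equations

Write the one-loop anomalous dimension of a field $i$ as $\kappa P_i$, where

$$
P_i=\sum_In_{iI}x_I-2\sum_\alpha C_\alpha(i)g_\alpha^2 .
$$

Here $x_I$ are the squared Yukawa couplings, $n_{iI}$ are multiplicities, and $\alpha$ labels gauge groups. Let $B_I$ be the sum of the $P_i$ for the three fields in the coupling $I$. For a diagonal anomalous dimension matrix, the general $\overline{\rm DR}$ equations [17] take the form

$$
\frac{\dot x_I}{x_I}=B_I+\kappa\sum_{i\in I}\Big[P_i^2-\sum_Jn_{iJ}x_JB_J+2\sum_\alpha C_\alpha(i)\,b_\alpha g_\alpha^4\Big],\tag{9}
$$

$$
\frac{d(1/g_\alpha^2)}{d\tau}=-b_\alpha-\kappa\Big[2C(G_\alpha)\,b_\alpha g_\alpha^2-2\sum_iT_\alpha(i)P_i\Big],\tag{10}
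$$

where $T_\alpha(i)$ is the total Dynkin index of the field $i$.

Our model has $(b_1,b_2,b_3,b_s)=(48/5,\,4,\,0,\,-1)$. With $p=h_L^2$, $q=h_D^2$ and $w_i=k_i^2$,

$$
\begin{aligned}
&P_\Phi=2x-\tfrac32s, &&P_{\bar\Phi}=-\tfrac32s, &&P_{H_u}=2x+3y-e,\\
&P_{\Sigma_d}=x+2p-\tfrac32s-e, &&P_{D_g^c}=2q-\tfrac32s-d, &&P_{S_i}=2w_i,\\
&P_{X_a}=2p+3q+w_1+w_3-\tfrac32s, &&P_{X_3}=2w_1-\tfrac32s, &&P_{H_a}=2p-e,\quad P_{D_a}=2q-d .
\end{aligned}
$$

The $P_i$ of $Q$ and $U^c$ are those of the MSSM. Substituting into (9) gives

$$
\begin{aligned}
\frac{\dot x}{x}={}&5x+3y+2p-3s-2e+\kappa\Big[-16x^2-9xy-9y^2+(6s+4e)x+\left(16a_3+\tfrac45a_1\right)y\\
&+\tfrac32s^2+3se+2e^2+12a_2^2+\tfrac{144}{25}a_1^2-p\,(8x+8p+6q+2w_1+2w_3)\Big],
\end{aligned}\tag{11}
$$

$$
\frac{\dot y}{y}=J(y,a)+2x+\kappa x\,(6s-6x-6y-4p),\tag{12}
$$

where

$$
\begin{aligned}
J(y,a)=6y-K+\kappa\Big[&-22y^2+\left(16a_3+6a_2+\tfrac65a_1\right)y+\tfrac{128}9a_3^2+8a_2a_3\\
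&+\tfrac{136}{45}a_1a_3+\tfrac{33}2a_2^2+a_1a_2+\tfrac{3913}{450}a_1^2\Big].
\end{aligned}
$$

From (10), the sister coupling obeys

$$
\dot s=\kappa s^2\left(11s+8a_3+3a_2+a_1-z-16\pi^2\right),\qquad z=4x+8p+12q+2\sum_iw_i .\tag{13}
$$

The SM gauge couplings obey

$$
\frac{d(1/a_i)}{d\tau}=-b_i-\kappa\Big(\sum_jb_{ij}a_j+3s-Y_i\Big),\tag{14}
$$

$$
b_{ij}=\begin{pmatrix}9.36&10.8&24\\3.6&46&24\\3&9&48\end{pmatrix},\qquad
Y=\begin{pmatrix}\tfrac{26}5y+\tfrac35(4x+8p)+\tfrac{16}5q\\6y+4x+8p\\4y+8q\end{pmatrix}.
$$

### B. Bounding the Flow

We trap the solution in a bounded region. Define

$$
\bar y(\tau)=1.32+0.83\tau<1.643,\qquad\varphi(x)=(1-x/x_*)^\nu .
$$

Let $\bar a_i(\tau)$ be the function whose inverse runs linearly from $1/a_i(0)$ at $\tau=0$ to $4/7$ at $\tau_G$. The region is

$$
\begin{gathered}
a_i(0)+\sigma_i\tau\le a_i\le\bar a_i(\tau)\le\tfrac74,\qquad \sigma=(0.47,\ 0.71,\ 0.58),\\
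q\le1,\qquad p,w_i\le\tfrac14,\qquad x\le x_{\max},\qquad y\le\bar y(\tau)\,\varphi(x).
\end{gathered}\tag{15}
$$

We treat two cases together. Case I gives the main result, and case II is used in the next subsection.

| Case | $s_{\min}$ | $x_{\max}$ | $x_*$ | $\nu$ |
|---|---|---|---|---|
| I | 12.4 | 5 | 6.8 | 0.435 |
| II | 10 | 4 | 5.4 | 0.405 |

The first four steps show that the solution cannot leave (15) while $s_{\min}\le s\le16$. Each step assumes that (15) has held so far and shows that one group of inequalities cannot be the first to fail. The last step deals with $s$.

**1. The SM gauge couplings.** In the region, $Y\le(25,\,32,\,14.6)$ and $3s\ge30$. Using $a_j\ge a_j(0)$ in (14) gives

$$
\dot a_i\ge(9.84,\ 4.28,\ 0.465)_i\;a_i(0)^2>\sigma_i ,
$$

which preserves the lower bounds.

For the upper bounds, drop $Y_i$ and use $3s\le48$. The $\bar a_j$ increase, so their averages over $[0,\tau]$ are at most their averages over the full range. These are below $(0.522,\,0.778,\,1.389)$. Integrating (14),

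$$
\frac1{a_i(0)}-\frac1{a_i(\tau)}\le(10.21,\ 4.76,\ 0.79)_i\;\tau .
$$

The $1/\bar a_i$ fall faster, at rates exceeding $(10.24,\,4.81,\,0.82)$. Hence $a_i<\bar a_i$ for $\tau>0$.

**2. The couplings $h_L$, $h_D$ and $k_i$.** Each involves two sister doublets, at most one of which has SM charges, and one sister singlet. In each case the Yukawa terms in $B_I$ sum to at most 10, so $B_I\le10-3s$.

Since $e,d\le4.9$, the three two-loop terms in (9) are bounded respectively by

$$
\left(\tfrac32s\right)^2+\left(\tfrac32s+4.9\right)^2+4.9^2,\qquad10\,(3s+9.8),\qquad-3s^2+54.4 .
$$

Therefore, for $10\le s\le16$,

$$
\frac{\dot x_I}{x_I}\le10-3s+\kappa\left(1.5s^2+44.7s+201\right)<-14 .\tag{16}
$$

**3. The coupling $\lambda_u$.** We drop the negative terms $-9xy$ and $-p(\dots)$ from (11), and use

$$
\left(16a_3+\tfrac45a_1\right)y-9y^2\le\frac{29.4^2}{36}.
$$

What remains decreases with $a_1$ and $a_2$. The one-loop derivatives are $-0.6$ and $-3$, while the two-loop ones are below 0.3 and 1.1. We may therefore use the initial values of $a_{1,2}$, for which $e=0.681$. With $p\le1/4$ this gives $\dot x/x\le-\Omega$, where

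$$
\Omega=3s+0.862-3y-5x-\kappa\left[1.5s^2+2.043s+27.3+(6s+2.724)x-16x^2\right].
$$

In the region, $\partial\Omega/\partial s>2.4$. Concavity gives $\varphi\le1-\nu x/x_*$, and so $3y\le4.93\,(1-\nu x/x_*)$. Setting $s=s_{\min}$,

$$
\Omega\ge31.3-5.18x+0.1x^2\quad({\rm I}),\qquad\Omega\ge24.6-5.03x+0.1x^2\quad({\rm II}).\tag{17}
$$

For $x\le x_{\max}$ these are at least 7.9 and 6.0, respectively. Thus $x$ decreases.

**4. The top Yukawa coupling.** For $y\le1.65$ and $a_i\le7/4$, the function $J$ decreases with each $a_i$. Its one-loop derivatives are $-(13/15,\,3,\,16/3)$, and its two-loop derivatives are below $(0.26,\,0.54,\,0.61)$. Inserting $y=\bar y$ and the lower bounds on $a_i$ gives a quadratic in $\tau$, with

$$
J(\bar y,a)\le0.618-0.47\tau+0.102\tau^2<0.628-0.40\tau\le\dot{\bar y}/\bar y .
$$

Moreover $\partial J/\partial y>5.67$. On the boundary $y=\bar y\varphi$ we therefore have

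$$
J(y,a)<\frac{\dot{\bar y}}{\bar y}-5.67\,\bar y\,(1-\varphi)\le\frac{\dot{\bar y}}{\bar y}-\frac{7.4\,\nu x}{x_*}.
$$

Combining this with (12) and $\dot x\le-x\Omega$,

$$
\frac d{d\tau}\ln\frac y{\bar y\varphi}<x\left[F-\frac{\nu\,\Omega}{x_*-x}\right],\qquad F=2+6\kappa(s-x)-\frac{7.4\,\nu}{x_*}.\tag{18}
$$

The bracket decreases with $s$, because $6\kappa<2.4\,\nu/x_*$. So it suffices to check $s=s_{\min}$. There $F\le2-0.037x$ in case I, and $F\le1.825-0.037x$ in case II. Using (17),

$$
\nu\Omega-(x_*-x)F\ge
\begin{cases}
0.0155-0.0017x+0.0065x^2&({\rm I}),\\
0.108-0.0124x+0.0035x^2&({\rm II}).
\end{cases}
$$

Both quadratics have negative discriminant, so the right side of (18) is negative. The solution cannot cross this boundary.

**5. The sister coupling.** We now specialize to case I and consider the strip

$$
12.4\le s\le13.5+0.07z .\tag{19}
$$

Since $z\le35.5$, the strip lies below $s=16$, and steps 1–4 apply within it. By (16) and (17), $\dot z\le-7.9z$.

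On the lower edge, the bracket in (13) is at most $136.4+21-157.9<0$, so $\dot s<0$. On the upper edge it is at least $0.99-0.23z$. Since $\kappa s^2<1.63$, we find there

$$
\dot s-0.07\dot z>-0.38z+0.55z>0 .
$$

The flow therefore crosses both edges outward and transversally.

Now vary $s(0)$ across the strip, holding the other initial values fixed. Consider the values whose solutions exit through the upper edge before $\tau_G$, and those whose solutions exit through the lower edge before $\tau_G$. These sets are disjoint, and each contains one endpoint. By transversality and continuous dependence on initial data, both are relatively open.

An interval cannot be the union of two such sets. Some $s(0)$ thus gives a solution that stays in (19), and hence in (15), up to $\tau_G$. This completes the proof of (7).

### C. Higher Orders, Unification and the "Why-Now" Problem

Our $g_s$ stays near the top of the range scanned by AFW at all scales, so higher orders deserve attention. Neglecting the other couplings, a sister doublet has

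$$
\gamma=-\tfrac32\kappa s+\tfrac34\kappa^2s^2 ,
$$

and the second term is at most about 5% of the first. The position of the fixed point is less stable, because the one-loop coefficient is small. The two-loop fixed point, $s=14.4$, gives $\gamma=-0.13$. The exact value $\gamma=-1/10$ corresponds to $s=10.9$.

Case II tests the effect of such a shift, since steps 1–4 never use the equation for $s$. They show that, for *any* continuous history $10\le s(\tau)\le16$, the other couplings remain bounded provided that $\lambda_u\le2$ and

$$
y_t^2\le1.32\left(1-\frac{\lambda_u^2}{5.4}\right)^{0.405}
$$

at $M$. In particular, $\lambda_u=2$ is allowed for $\tan\beta\ge7.4$, which includes the 125 GeV point. This is a check of robustness and not an all-orders proof.

Unification remains perturbative, with $\alpha_i(M_{GUT})<0.14$. The sister term $3s$ in (14) is the same for all three SM groups. The new Yukawa couplings do distinguish the groups, but their squares decay at least as fast as $\exp(-7.9\tau)$. Their direct contribution to each $\alpha_i^{-1}$ is therefore below $22/(7.9\times4\pi)<0.25$.

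The fixed point explains why $g_s$ is large at the weak scale. By (4), no fixed point can do the same for $\lambda_u\simeq2$, so some dependence on UV inputs is unavoidable. To estimate it, freeze $s$ and $y$ in (3). Then

$$
\frac{x}{x_f-x}\propto\exp(-5x_f\tau),\qquad x_f\simeq7.5 .
$$

In this approximation $\lambda_u(M_{GUT})$ is of order $10^{-3}$. Varying it by a factor of 2.6 covers the range $1.25<\lambda_u(M)<2.2$, and the logarithmic sensitivity $1-x/x_f$ is less than one. The couplings $h_{L,D}$ and $k_i$ must also be small in the UV. Such values are technically natural, but the model does not explain them.

## IV. The Vacuum in a Simplified Limit

It remains to show that the large coupling reaches the light Higgs. The superpotential (1) has a supersymmetric vacuum with

$$
\langle X_1\rangle=(f,0),\qquad\langle X_2\rangle=(0,f),\qquad\langle\Phi\rangle=\langle\bar\Phi\rangle=0 .
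$$

The singlet-driven, D-flat breaking is of the kind used in [9]. All the new fields are massive:

- The sister vector multiplets have mass $g_sf$.
- The G-quarks $D_g^c$ pair with $D_a$, with mass $h_Df$.
- $\Sigma_d$ pairs with $H_a$, with mass $h_Lf$.
- $X_3$ pairs with $S_{1,2}$, with mass $k_1f$.
- The uneaten component of $X_{1,2}$ pairs with $S_3$, with mass $\sqrt2k_3f$.
- $\Phi,\bar\Phi$ and $\mathbf 5_0,\bar{\mathbf 5}_0$ have explicit masses.

Small mass terms $D_aD^c$, and similar terms for $\mathbf 5_0$, let the new colored states decay without affecting the running above.

We give positive soft masses to all scalars except $X_{1,2}$, $\Sigma_d$ and $H_u$. We also include a soft mass for $H_u$ and a soft trilinear $A_XX_1\Sigma_dH_u$. As in AFW, $H_d$ is heavy, and its small induced vev is neglected. Together with $|F_{H_1}|^2$, the terms that mix $\Sigma_d$ and $H_u$ become

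$$
V\supset\left|h_LX_1\Sigma_d-\frac{A_X}{h_L}H_u^*\right|^2+\delta m^2|H_u|^2 ,\tag{20}
$$

where $SU(2)_L$ contractions are implicit.

At $\delta m^2=0$ the full potential is a sum of non-negative terms, and it has one massless doublet $h$. This doublet has components $\sin\beta$ in $H_u$ and $\cos\beta$ in $\Sigma_d$, with $\tan\beta=h_L^2f/A_X$. A small negative $\delta m^2$ gives it the vev $v$.

The square in (20) vanishes along $h$, so it produces no term linear in the heavy fields. The $SU(2)_s$ D-term is canceled by a shift of $X_{1,2}$ that leaves $X_1X_2$ fixed. Apart from the electroweak D-terms, the only remaining source of a quartic is $F_\Phi$. If $\bar\Phi$ has soft mass $\tilde m$,

$$
\min_{\bar\Phi}\left(|\lambda_uH_u\Sigma_d+\mu_\phi\bar\Phi|^2+\tilde m^2|\bar\Phi|^2\right)=\xi\,\lambda_u^2|H_u\Sigma_d|^2,\qquad\xi=\frac{\tilde m^2}{\tilde m^2+\mu_\phi^2}.
$$

This is the non-decoupling mechanism of [8, 18]. The quartic of the light doublet is then

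$$
V_4=\frac{m_Z^2\cos^22\beta+\xi\lambda_u^2v^2\sin^22\beta}{4v^2}\,|h|^4 .
$$

For $\tilde m\gg\mu_\phi$ we recover (8). Corrections are suppressed by $\lambda_u^2v^2$ over the squared masses of the heavy scalars.

The vev of $\Sigma_d$ mixes the $Z$ with a sister gauge boson. The off-diagonal squared mass is $g_Zg_sv^2\cos^2\beta/2$, where $m_Z^2=g_Z^2v^2/2$. Hence

$$
\Delta\rho=\frac{v^2\cos^4\beta}{2f^2},\tag{21}
$$

in agreement with [9]. Setting $m_h=125$ GeV in (8) gives $\cos^2\beta=0.049$ for $\lambda_u=1.25$, and $\cos^2\beta=0.0134$ for $\lambda_u=2.2$. At the same breaking scale, $\Delta\rho$ is thirteen times smaller. Since $\langle\Phi\rangle=0$, raising $f$ also generates no mass term $\lambda_u^2|\langle\Phi\rangle|^2$ for $H_u$.

## V. Conclusions

The top Yukawa coupling limits every sister model in which $\lambda_u$ does not fall in the UV. At one loop, the most efficient way past this limit is an $SU(2)$ sister force at a fixed point. A chiral assignment of charges makes such a fixed point compatible with complete $SU(5)$ multiplets.

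At two loops the resulting model allows $\lambda_u=2.2$, compared with 1.25 in the original sister model [8] and about 1.5 in the gauge extension of [5]. The value $\lambda_u=2$ survives a substantial downward shift of the fixed point. The $\lambda$SUSY coupling can thus be obtained with elementary fields, no Landau pole and perturbative unification.

These statements concern running couplings and the tree-level potential, with one common threshold at 1 TeV. A realistic spectrum is heavier, and it is split by factors of $g_s/h_{L,D}$. Threshold corrections and loops of order $\lambda_u^4$ may then shift the Higgs mass appreciably. They will be needed for a fit to data or a full measure of fine-tuning, neither of which we have attempted.
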